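\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{ex}[theor]{Example}

\title{The basic Hodge numbers of negative Sasaki five-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 53C25, 53D40; secondary 14J27, 57R17}
\keywords{Sasaki structures, Hodge numbers, contact structures, elliptic surfaces, symplectic homology}

\begin{document}

\begin{abstract}
We determine the basic Hodge numbers that occur for negative Sasaki structures on simply connected $5$-manifolds with torsion-free homology. On a connected sum of copies of $S^2\times S^3$ every Hodge diamond allowed by the Betti numbers occurs, and each is realised by infinitely many inequivalent contact structures in one homotopy class of almost contact structures. We also prove that on these manifolds the basic Hodge numbers of a negative Sasaki structure are determined by its contact structure.
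\end{abstract}

\maketitle

\section{Introduction}

The Reeb foliation of a Sasaki manifold is transversely K\"ahler, so its basic cohomology has Hodge numbers. Kotschick and Placini~\cite{KP} showed that these can vary among the negative Sasaki structures on a fixed smooth manifold. Their work leads to two questions. Which values occur on a given manifold? Can the values vary while the contact structure stays fixed? In this paper we answer both questions for negative structures on the manifolds
$$
M_n=n(S^2\times S^3)\qquad\text{and}\qquad N_n=M_n\#(S^2\widetilde\times S^3)\ ,
$$
where $M_0=S^5$. By Smale~\cite{Sm} and Barden~\cite{Ba}, these are all the closed simply connected $5$-manifolds with torsion-free homology. We first describe what was known.

\subsection{Basic Hodge numbers in dimension five}

On a simply connected Sasaki $5$-manifold $M$ the only basic Hodge numbers that can vary are $h^{2,0}=h^{0,2}$ and $h^{1,1}$. They satisfy
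\begin{equation}\label{betti}
2h^{2,0}+h^{1,1}=b_2(M)+1\ ,\qquad h^{1,1}\geq 1\ .
\end{equation}
Every $M_n$ has a negative Sasaki structure, by Gomez~\cite{Go} and Mu\~noz, Sch\"utt and Tralle~\cite{MST}. It has a null one for $2\leq n\leq 21$; the last case was settled in~\cite{CMST} using orbifold $K3$ surfaces.

The main result of~\cite{KP}, Theorem~1 there, concerns negative structures on $M_n$ with homotopic almost contact structures. It has three parts:
\begin{itemize}
\item[(A)] for each $k$, some $M_n$ carries $k$ of them with inequivalent contact structures;
\item[(B)] for each $k$, some $M_n$ carries $k$ of them with distinct Hodge numbers;
\item[(C)] for $n$ in an arithmetic progression, $M_n$ carries two of them that differ in both respects.
\end{itemize}
The examples are circle bundles over smooth surfaces, and $n$ is very large. The explicit five-tuple for (B) has $n>6\cdot 10^{10}$. Smooth surfaces cannot fill out the range~\eqref{betti}, because they satisfy $h^{1,1}>h^{2,0}$; see Schreieder~\cite{Sch}. We use orbifolds instead.

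\subsection{Contact topology}

Two contact structures are \emph{equivalent} if some diffeomorphism takes one to the other. Contact structures of Sasaki type are usually distinguished through the indices of their closed Reeb orbits. This goes back to Ustilovsky~\cite{Us} and to Eliashberg, Givental and Hofer~\cite{EGH}, and was developed on $M_n$ by Hamilton~\cite{Ha} and by Boyer, Macarini and van Koert~\cite{BMK}. For the canonical circle bundles over smooth surfaces these indices detect $b_2$ and the divisibility of the canonical class, but not the signature. Accordingly, it was left open in~\cite{KP} whether (B) can be achieved with equivalent contact structures. We show that it cannot, by recovering the primitive intersection form of the leaf space from operations on Floer homology.

\subsection{Statement of results}

Our first result is the optimal form of (A), (B) and (C).

\begin{theor}\label{main1}
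Let $n$ and $p$ be integers with $0\leq 2p\leq n$. Then $M_n$ has infinitely many negative Sasaki structures with
$$
h^{2,0}=p\ ,\qquad h^{1,1}=n+1-2p\ ,
$$
whose contact structures have vanishing first Chern class and are pairwise inequivalent. The underlying almost contact structures are homotopic for all $p$. No other basic Hodge numbers occur on $M_n$.
\end{theor}

Thus (A) holds on every $M_n$, with infinitely many structures. Part (B) holds exactly for $n\geq 2k-2$, so that five different Hodge diamonds occur already on $M_8$. Part (C) holds exactly for $n\geq 2$. There is a corresponding sharp form of~\cite[Theorem~2]{KP}.

\begin{theor}\label{nonspin}
The manifold $N_n$ has a negative Sasaki structure with $h^{2,0}=p$ if and only if $0\leq 2p\leq n$.
\end{theor}

Finally, the Hodge numbers are invariants of the contact structure.

\begin{theor}\label{main2}
Consider two Sasaki structures on $M_n$ or $N_n$ with equivalent contact structures. Suppose that one of them is negative, or that the first Chern class of the contact structures vanishes. Then they have the same basic Hodge numbers.
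\end{theor}

In particular, the Sasaki structures with distinct Hodge numbers in~\cite[Theorems~1 and~2]{KP} have pairwise inequivalent contact structures. We do not know whether the conclusion of Theorem~\ref{main2} holds when neither structure is negative and the first Chern class is non-zero. We also do not treat manifolds with torsion in their homology, or higher dimensions.

\section{Sasaki structures and their leaf spaces}

Our reference for Sasaki geometry is~\cite{BG}. We denote a Sasaki structure by its contact form $\eta$, and write $\xi=\ker\eta$ for the contact structure and $R$ for the Reeb field. The structure is \emph{negative} if minus its basic first Chern class is represented by a positive definite basic $(1,1)$-form $\rho$.

Negative structures are quasi-regular~\cite[Section~8.1]{BG}. Any Sasaki structure can be deformed to a quasi-regular one without changing the CR structure~\cite[Theorem~7.1.10]{BG}, and this preserves the basic Hodge numbers~\cite{GNT}. We scale quasi-regular forms so that the Reeb flow is an effective action of $S^1=\R/\Z$. The leaf space $\pi\colon M\to X$ is then a projective orbifold with cyclic isotropy groups, and its Hodge numbers are the basic Hodge numbers. We write $K$ for its orbifold canonical bundle. Negativity means that $K$ is ample.

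Let $M$ be simply connected and of dimension $5$. We use the following result.

\begin{theor}[Koll\'ar {\cite[Theorem~5.7]{Ko}}]\label{kollar}
If the branch curves of $X$ have multiplicities $m_i$ and genera $g_i$, then $H_2(M;\Z)\cong\Z^{b_2(X)-1}\oplus\bigoplus_i(\Z/m_i)^{2g_i}$.
\end{theor}

By the Gysin sequence, integration over the fibre $\pi_!$ identifies $H^3(M;\Q)$ with the primitive part of $H^2(X;\Q)$. By the Hodge index theorem the non-degenerate quadratic form
\begin{equation}\label{Q}
Q_\eta(c)=\langle(\pi_!c)^2,[X]\rangle\ ,\qquad c\in H^3(M;\Q)\ ,
\end{equation}
has signature $(2h^{2,0},h^{1,1}-1)$.

Call an orbifold line bundle \emph{faithful} if every isotropy group acts faithfully on its fibre.

\begin{lem}\label{seifert}
Let $X$ be a projective orbifold surface with $\pi_1^{\orb}(X)=1$, with rational branch curves, and with $K$ ample. Let $L$ be ample and faithful. Then the universal cover $M$ of the circle bundle of $L$ is a closed negative Sasaki manifold with leaf space $X$. It has $H_2(M;\Z)\cong\Z^{b_2(X)-1}$ and $c_1(\xi)=-\pi^*K$.
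\end{lem}

\begin{proof}
The circle bundle is a manifold because $L$ is faithful, and it is Sasakian because $L$ is ample~\cite[Theorem~7.5.2]{BG}. Its fundamental group is generated by the fibre. This group is finite, of order the divisibility of $c_1(L)$. So the Sasaki structure lifts to a closed manifold with the same leaf space, and Theorem~\ref{kollar} applies.
\end{proof}

\section{Some projective orbifolds with prescribed Hodge numbers}

The following theorem supplies the leaf spaces for our examples.

\begin{theor}\label{orbifolds}
For all $p,q\geq 0$ there are projective orbifold surfaces $X$ such that
\begin{enumerate}
\item $\pi_1^{\orb}(X)=1$ and all branch curves are rational;
\item $K$ is ample and faithful;
\item $h^{2,0}(X)=p$ and $h^{1,1}(X)=q+1$;
\item if $q\geq1$, there is a line bundle $B$ on the underlying surface such that $K$ and $B$ are linearly independent in $H^2_{\orb}(X;\Z/2)$.
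\end{enumerate}
For fixed $p$ and $q$, the orders of the isotropy groups of these orbifolds are unbounded.
\end{theor}

We control $q$ by a local toric modification. Consider a polygonal path with vertices $v_0,\ldots,v_{q+1}\in\Z^2$. Call it \emph{admissible} if it is the graph of a function whose slopes strictly increase, the origin lies strictly below the line through each edge, and each vector $v_{i+1}-v_i$ is primitive.

The rays through the $v_i$ subdivide the cone spanned by $v_0$ and $v_{q+1}$. This defines a modification of the corresponding affine toric surface, with rational exceptional curves $D_1,\ldots,D_q$ and non-compact boundary curves $D_0$ and $D_{q+1}$. We give $D_i$ the orbifold multiplicity $m_i$, the divisibility of $v_i$. Let $\psi_i$ be the linear function equal to $1$ at $v_i$ and $v_{i+1}$. By convexity, $a=\min_i\psi_i$ is the piecewise linear function with $a(v_i)=1$. Hence, on a toric resolution, $K$ pulls back to the canonical divisor plus
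\begin{equation}\label{discr}
\sum_u(1-a(u))\,C_u\ ,
\end{equation}
where $u$ runs over the primitive generators of the rays and $C_u$ is the corresponding curve.

\begin{lem}\label{toric}
For an admissible path, $K$ is faithful and $K\cdot D_i>0$ for $1\leq i\leq q$. If $v_{i-1},v_i,v_{i+1}$ represent the three non-zero classes modulo $2$, then all isotropy groups along $D_i$ have odd order, and $K\cdot D_i$ is a quotient of odd integers.
\end{lem}

\begin{proof}
The isotropy group at $D_i\cap D_{i+1}$ is $\Z^2/\langle v_i,v_{i+1}\rangle$, and $v$ acts on $K^{-1}$ by $\exp(2\pi\sqrt{-1}\,\psi_i(v))$. If $\psi_i(v)\in\Z$, then $v-\psi_i(v)v_i$ lies in $\Z^2\cap\ker\psi_i=\Z(v_{i+1}-v_i)$, so $v$ is trivial in the group. The other isotropy groups are subgroups of these, so $K$ is faithful.

Let $\delta,\delta',\delta''$ be the absolute values of $\det(v_{i-1},v_i)$, $\det(v_i,v_{i+1})$ and $\det(v_{i-1},v_{i+1})$. The toric intersection formulas give
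$$
K\cdot D_i=m_i\,\frac{\delta''-\delta-\delta'}{\delta\delta'}\ ,
$$
which is positive by convexity. Under the assumption modulo $2$, the three determinants are odd, and so is the divisor $m_i$ of $\delta$.
\end{proof}

On an orbifold curve with isotropy groups of odd order, degrees have odd denominators and can be reduced modulo $2$. So to prove (4) it suffices to find a curve $D_i$ as in the last sentence of the lemma, and a line bundle $B$ with $B\cdot D_i=0$ which has odd degree on some cycle meeting only isotropy groups of odd order.

\begin{proof}[Proof of Theorem~\ref{orbifolds} for $p=0$]
The path
$$
v_i=\big(i,\,1+(q-i)(q-i+1)\big)\quad(0\leq i\leq q)\ ,\qquad v_{q+1}=(2q+3,0)
$$
is admissible and spans the first quadrant. Perform the corresponding modification $f\colon X\to\CP^2$ at the intersection of two lines, which become $D_0$ and $D_{q+1}$. Add $h$ further lines in general position as branch curves. Their multiplicities are distinct odd primes $\mu_1,\ldots,\mu_h$ not dividing $m_0m_{q+1}$, and can be taken arbitrarily large. Branch curves away from the exceptional locus cross with coprime multiplicities, so $K$ is faithful.

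Let $B=f^*\mathcal O(1)$. Then $K$ is the sum of $\sum(1-1/\mu_j)B$ and an $f$-ample class independent of $h$. Hence $K$ is ample for large $h$. Property (3) is clear.

The complement of the $h+2$ lines has abelian fundamental group, generated by meridians with product $1$. In $\pi_1^{\orb}(X)$ the meridians of the last $h$ lines vanish, by coprimality. What remains is a quotient of $\Z^2/\langle(1,1),v_0,\ldots,v_{q+1}\rangle$. This group is trivial because the differences of the two coordinates of the $v_i$ generate $\Z$. Indeed, they include $-1$ if $q=0$, and $q-4$, $q-1$, $2q+3$ if $q\geq1$.

For (4) use $D_q$ and a general line, noting that $m_0$ and $m_{q+1}$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbifolds} for $p\geq1$]
Put $\chi=p+1$ and $N=10p+9$. There are coprime polynomials $f$ and $g$ of degrees $4\chi$ and $6\chi$ such that $f^3-g^2$ has degree $2\chi+1$ and simple roots~\cite{St}. (The Belyi map $f^3/(f^3-g^2)$ corresponds to a planar trivalent tree with $2\chi+1$ leaves and a loop at each leaf.) The equation $y^2=x^3-3fx-2g$ defines a simply connected elliptic surface $S$ with one fibre $F$ of type $I_N$ and $2\chi+1$ nodal fibres; these surfaces were studied by Shioda~\cite{Sh}. The zero section $\sigma$ has $\sigma^2=-\chi$, and
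$$
K_S\sim(p-1)F\ ,\qquad h^{2,0}(S)=p\ ,\qquad h^{1,1}(S)=N+1\ .
$$

\emph{A surface with $h^{1,1}=1$.}
Number the components $A_1,\ldots,A_N$ of $F$ cyclically, with $A_N$ meeting $\sigma$. Fix $k\geq2$. Blow up $A_1\cap A_N$, and then repeatedly blow up the intersection of $A_N$ with the latest exceptional curve, making $k-1$ blow-ups in all. Call the resulting surface $\tilde S$ and the exceptional curves $G_2,\ldots,G_k$. Put $E=G_k$. The curves
$$
G_{k-1},\ldots,G_2,\ A_1,\ldots,A_N,\ \sigma
$$
form a chain. Here $A_1^2=-3$, $A_N^2=-k-1$, $\sigma^2=-\chi$, and all other self-intersections are $-2$. The $(-1)$-curve $E$ meets the chain in its first curve and in $A_N$.

Contracting the chain gives a projective surface $X_0$ with one cyclic quotient singularity. The chain has $N+k-1$ components, so $h^{1,1}(X_0)=1$, while $h^{2,0}(X_0)=p$. Assign to its curves the vectors
$$
G_j\mapsto(1-Nj,j)\ ,\qquad A_i\mapsto(i-N,1)\ ,\qquad\sigma\mapsto(1,k)\ ,
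$$
and add at the two ends
$$
v_0=(1-Nk,k)\ ,\qquad v_{q+1}=(\chi,\chi k-1)\ .
$$
For each curve $C$ of the chain, the two neighbouring vectors add up to $-C^2$ times its own vector. So the singularity is the toric one defined by the cone on the primitive vectors $v_0$ and $v_{q+1}$.

The smooth locus of $X_0$ is simply connected. To see this, note that its fundamental group is normally generated by the meridians of the chain, because $\tilde S$ is simply connected. These lie in the image of the cyclic local fundamental group, which is generated by the meridian of the end curve $\sigma$. A nodal fibre is an immersed sphere meeting the chain only once, transversally, in $\sigma$. So this meridian is null-homotopic.

\emph{The modification.}
Put $s=3q(q+1)$, and join $v_0$ to $v_{q+1}$ by the edges
\begin{equation}\label{edges}
(Nk+p-q,\ pk-1-s)\ ,\quad(1,6)\ ,\quad(1,12)\ ,\ \ldots,\ (1,6q)\ .
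\end{equation}
For large $k$ the first slope lies in $(0,1)$. For $i\geq1$ the first coordinate of $v_i$ is independent of $k$, and the second is at least $\chi k-1-s>k$. Hence, for large $k$, the path is admissible provided the first edge is primitive.

A prime dividing both entries of that edge divides the positive integer $p(p-q)+N(1+s)$, which is independent of $k$. For each such prime $\ell$ there is a residue of $k$ modulo $\ell$ for which one entry is non-zero. For $\ell=2$ take $k$ even. If $\ell$ does not divide both $p$ and $N$, one entry is a non-constant function of $k$. In the remaining case $\ell=3$, and the second entry is congruent to $-1$. By the Chinese Remainder Theorem the path is admissible for infinitely many even $k$. Take such a $k$, sufficiently large, and let $X\to X_0$ be the corresponding modification.

Property (3) holds, and $K$ is faithful by Lemma~\ref{toric}. The branch curves are among $D_1,\ldots,D_q$, and $\pi_1^{\orb}(X)$ is a quotient of the fundamental group of the smooth locus of $X_0$. This gives (1). The order $|\det(v_0,v_1)|$ of the first isotropy group tends to infinity with $k$.

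\emph{Ampleness.}
For $i\geq1$ the ray through $v_i$ lies between $(-1,1)$ and $v_{q+1}$. So $X$ has a resolution $\hat S$, obtained from $\tilde S$ by toric blow-ups away from $E$. The two curves of the chain meeting $E$ have vectors $u=(1-N(k-1),k-1)$ and $u'=(0,1)$, and $u+u'=v_0+(N,0)$. By~\eqref{discr},
$$
K\cdot E=1-a(u)-a(u')\geq1-\psi_0(u+u')=-N\psi_0(1,0)>0\ ,
$$
where the last inequality holds because the first edge has positive slope.

Since $p\geq1$, the surface $\hat S$ has an effective canonical divisor supported on the total transform of $F$ and the exceptional curves of $\hat S\to S$, and it contains all these exceptional curves. Push it forward to $X$ and add the branch divisor. This represents $K$ by an effective $\Q$-divisor $Z$ supported on $E\cup D_1\cup\dots\cup D_q$. Each of these curves occurs in $Z$. This is clear for those that are exceptional over $S$. If $D_i$ is one of the $A_j$ or $\sigma$, then $m_i>1$, because the second coordinate of $v_i$ exceeds $k$.

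We have shown that $K$ is positive on all components of $Z$. Any other curve meets $Z$, because $X_0$ has Picard number one and $E$ passes through its singular point. So $K$ is positive on all curves and $K^2=K\cdot Z>0$. By the Nakai--Moishezon criterion, $K$ is ample.

\emph{Parity.}
Let $q\geq1$. As $k$ is even, $v_0\equiv(1,0)$, while $v_1$ and $v_2$ are congruent to $(0,1)$ and $(1,1)$ in some order. So the last part of Lemma~\ref{toric} applies to $D_1$. The order $o=|\det(v_0,v_{q+1})|$ of the singularity of $X_0$ is odd. The chain and $E$ span a lattice of determinant $\pm N$, since $\sigma$ and the $A_i$ do so in $S$. Therefore $E^2=N/o$ on $X_0$. Let $B$ be the pullback of the line bundle $\mathcal O(oE)$. Then $B\cdot D_1=0$. Moreover, $B$ is dual to a cycle in the smooth locus of $X_0$, on which it has the odd degree $B^2=oN$. This proves (4).
\end{proof}

\begin{ex}
For $p=1$, $q=0$ and $k=2$ the surface $S$ is the $K3$ surface with an $I_{19}$ fibre. We blow up once and contract the chain $[3,2,\ldots,2,3,2]$ of length $20$. The edge in~\eqref{edges} is $(39,1)$, and $K=E$ has $K^2=19/115$. We obtain a negative Sasaki structure on $M_2$ with $h^{2,0}=h^{1,1}=1$. It has a single exceptional orbit, of order $115$.
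\end{ex}

\section{Floer homology of negative Sasaki manifolds}

In this section $M$ is $M_n$ or $N_n$, and $\eta$ is a negative Sasaki structure on $M$, with positive form $\rho$ as in Section~2. Let $\eta'$ be any quasi-regular Sasaki structure with the same cooriented contact structure $\xi$. Our aim is the following.

\begin{theor}\label{form}
There is a positive integer $m$ such that $Q_{\eta'}=m\,Q_\eta$.
\end{theor}

We use symplectic homology in the symplectization $Y=(0,\infty)\times M$, with Liouville form $\lambda=r\eta=r'\eta'$, and without a filling. This device is known under index-positivity assumptions, see Cieliebak--Oancea~\cite[Section~9.5]{CO} and Uebele~\cite{Ue}. Here it is negativity that makes it work. The idea of using cohomology classes of $M$ to refine the invariants of circle bundles already appears in~\cite[Section~2.9]{EGH}.

\subsection{Indices and holomorphic curves}

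The form $\eta$ is Morse--Bott. Let $\Sigma$ be a component of the fixed set of the time $T$ Reeb flow, where $T>0$. Note that $\Sigma=M$ if and only if $T$ is an integer. Choose a disc $D$ spanning an orbit of period $T$ in $\Sigma$. The linearised flow on $\xi$ is unitary. In a trivialisation over $D$ it is homotopic, with fixed endpoints, to a sum of rotations through angles $2\pi\theta_1$ and $2\pi\theta_2$, where $\theta_1+\theta_2=-\int_D\rho$. The extreme Conley--Zehnder indices of nearby non-degenerate Reeb orbits are
$$
\mu_-=\sum_i(2\lceil\theta_i\rceil-1)\ ,\qquad\mu_+=\sum_i(2\lfloor\theta_i\rfloor+1)=\mu_-+\dim\Sigma-1\ .
$$
Both are even, and the same is true for $\eta'$. The numbers $e_\pm=\mu_\pm+2\int_D\rho$ do not depend on $D$, and
\begin{equation}\label{excess}
e_\pm=\pm2\quad\text{if }\Sigma=M\ ,\qquad-2<e_-\leq e_+<2\quad\text{otherwise.}
\end{equation}

Consider $\eta$-cylindrical almost complex structures on $Y$ whose restriction to $\xi$ is compatible with $d\eta$ and tamed by $\rho$. They form a non-empty open set among the compatible cylindrical ones. For such a structure, $\rho$ has positive integral over every non-constant holomorphic curve other than a cover of a trivial cylinder. All punctured curves below have finite Hofer energy.

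\begin{lem}\label{noplanes}
There are such a structure $J_0$ and a free Reeb orbit $\gamma$ with the following properties. Every $J_0$-holomorphic plane is constant. Every $J_0$-holomorphic cylinder with one positive end, and one negative end on a cover of $\gamma$, is trivial.
\end{lem}

\begin{proof}
Planes and cylinders cover somewhere injective planes and cylinders, so it suffices to consider the latter. For generic $J_0$ the non-trivial ones are regular~\cite{Dr,Bo}, and $\R$ acts freely on their moduli spaces. In dimension $5$ the Euler characteristic does not enter the index formula.

A plane $u$ has index $\mu_+=e_+-2\int u^*\rho<2$. This is even, hence at most $0$, so there are no planes. A non-trivial cylinder with negative end in a family $\Sigma=M$ has index $e_++2-2\int u^*\rho<4$, hence at most $2$. Modulo $\R$ these cylinders form countably many manifolds of dimension at most $1$. By Sard's theorem their negative ends miss almost all free orbits.
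\end{proof}

\subsection{The Floer groups}

An \emph{$\eta'$-admissible Hamiltonian} is a function $h(r')$ which vanishes for small $r'$, is strictly convex on an interval, and is then linear with a slope $\tau$ that is not a period of $\eta'$. We perturb it near its non-constant $1$-periodic orbits using Morse functions on the manifolds $\Sigma$. We consider Floer's equation
$$
\partial_su+J(\partial_tu-X_H)=0
$$
on $\R\times S^1$, with input at $s=+\infty$. The almost complex structures are of contact type for $\eta'$ near $r=\infty$, and always equal to $J_0$ near $r=0$. The maximum principle bounds $r$ from above. The action $\int\lambda-\int H\,dt$ increases with $s$, and is positive exactly on the non-constant orbits.

We also need punctured solutions. Fix a point $z_0\in\R\times S^1$, a direction at $z_0$, and a base point on $\gamma$. For $j\geq1$, a \emph{$j$-punctured solution} is a solution on the complement of $z_0$ with a negative end on the $j$-fold cover of $\gamma$ at $z_0$. Its $M$-component must tend to the base point along the chosen direction. Punctured Floer cylinders of a similar kind were studied by Diogo and Lisi~\cite{DL}.

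\begin{lem}\label{compact}
Consider a sequence of solutions, or of $j$-punctured solutions, for data in a compact family. Suppose that the energy and $r$ are bounded above, and that the actions of the loops $u(s,\cdot)$ are bounded below by a positive constant. Then a subsequence converges to a broken solution in $Y$ of the same kind.
\end{lem}

\begin{proof}
Use cylindrical metrics on $Y$ and on the domain, also near $z_0$. By Stokes' theorem the energy bound controls the Hofer energy near $r=0$. If the gradients are unbounded, rescaling as in~\cite{Ho} produces a non-constant finite energy plane. If $r\to0$ at the rescaling points, this plane is $J_0$-holomorphic, contradicting Lemma~\ref{noplanes}. Otherwise $r$ is bounded above on the plane, so its puncture is removable or negative. Its area then vanishes by Stokes' theorem, again a contradiction.

So the loops $u(s,\cdot)$ at distance at least $1$ from $z_0$ have bounded length. If $r\to0$ at some point of such a loop, then $r\to0$ on the whole loop, and its action tends to $0$. This is excluded. With the gradient bound, it follows that $r$ is bounded below outside any fixed neighbourhood of $z_0$. There the usual Floer compactness applies.

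On the half-cylinder at $z_0$, SFT compactness~\cite{BEHWZ} gives a chain of cylinders. Those on which $r$ is bounded above have zero area. The others are $J_0$-holomorphic, and the lowest one ends on a cover of $\gamma$. By Lemma~\ref{noplanes} and induction they are all trivial. So nothing breaks off at $z_0$.
\end{proof}

Let $CF(H)$ be the $\Q$-vector space generated by the non-constant orbits. It is graded by $\Z/2$, and by $\Z$ if $c_1(\xi)=0$. The standard constructions of positive symplectic homology only involve solutions whose output has positive action, and for which the action is monotone up to arbitrarily small errors. A filling enters these constructions only to provide compactness, and Lemma~\ref{compact} takes its place. No Novikov ring is needed since $Y$ is exact. We obtain the following familiar structures.

\begin{enumerate}
\item[(F1)] There are the homology $\SH^\tau(\eta')$ of $CF(H)$ and its $S^1$-equivariant version $\EH^\tau(\eta')$. They vanish for small $\tau$, and there are continuation maps increasing $\tau$. The direct limits $\SH$ and $\EH$ are independent of $\eta'$, because the Hamiltonians for any two forms interleave under monotone continuation; see~\cite[Section~3e]{Se} and~\cite{Gu}.
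\item[(F2)] There are Gysin maps $\mathsf p\colon\SH^\tau\to\EH^\tau$ and $\mathsf t\colon\EH^\tau\to\SH^\tau$, and the BV operator $\Delta$ on $\SH^\tau$; see~\cite{BO2}. A class $c\in H^*(M;\Q)$ acts on $\SH^\tau$ by the cap product, which counts solutions with $u(z_0)$ over a cycle dual to $c$. All these maps commute with continuation.
\item[(F3)] When $\tau$ crosses a period $T$, the continuation maps lie in long exact sequences whose third terms are the \emph{local groups}
$$
\bigoplus_\Sigma H_{*-\mu_-}(\Sigma;\Q)\qquad\text{and}\qquad\bigoplus_\Sigma H_{*-\mu_-}(\Sigma/S^1;\Q)\ ;
$$
see~\cite{BO1,KvK,LZ}. The coefficients are untwisted because the linearised flow is unitary. The maps in (F2) act on these sequences. On the local groups they are the topological Gysin maps, the map induced by rotating loops, and the usual cap product.
\end{enumerate}

Let $\Theta_0$ be the cap product with the orientation class. For $c\in H^3(M;\Q)$ put
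$$
\Lambda_c=(c\,\cap)\circ\Delta\circ(c\,\cap)\ .
$$
At an integral period $m$, rotating loops is the $m$-fold Reeb action, which induces $m\,\pi^!\pi_*$ on $H_*(M)$. So on the local group at this period
\begin{equation}\label{local}
\Theta_0[M]=[\pt]\ ,\qquad\Lambda_c[M]=\epsilon\,m\,Q_{\eta'}(c)\,[\pt]\ ,
\end{equation}
where $\epsilon$ is a universal sign.

For $j\geq1$ let $\Theta_j$ count rigid $j$-punctured solutions. The asymptotic operator at the puncture is always the same, so a single choice of orientation for it fixes the signs. By Lemma~\ref{compact} and gluing, $\Theta_j$ is a chain map, and on homology it commutes with continuation. Suppose that $H=0$ and $J=J_0$ for $r\leq\delta$. By Stokes' theorem the part of a $j$-punctured solution in this region has area at least $j\delta$. Thus $\Theta_j$ lowers the action by an amount independent of the perturbation, and
\begin{equation}\label{zero}
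\Theta_j=0\ \text{ on the local groups, for } j\geq1\ .
\end{equation}

Finally, by Theorem~\ref{kollar} every $\Sigma/S^1$ is a point, a $2$-sphere, or the whole leaf space, which has no odd rational homology. As $\mu_-$ is even, the equivariant sequences in (F3) split into short exact sequences. Hence
\begin{equation}\label{split}
\EH^\tau(\eta')\to\EH\ \text{ is injective},\qquad\EH\cong\bigoplus_{T,\Sigma}H_{*-\mu_-}(\Sigma/S^1;\Q)\ .
\end{equation}

\subsection{The operators for the negative structure}

For $\eta$ itself we can compute the operators on the whole chain complex. Let $H$ be $\eta$-admissible of slope $\tau$, and let $J$ be a perturbation of $J_0$. On each family $\Sigma=M$ use a generic Morse function with one maximum and one minimum. For integers $1\leq m<\tau$, let $x_m$ and $y_m$ be the generators of period $m$ corresponding to $[M]$ and $[\pt]$.

\begin{prop}\label{chain}
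For sufficiently small generic perturbations, the chain maps $\Lambda_c$ and $\Theta_j$, with $0\leq j<\tau$, vanish on all generators other than the $x_m$. Moreover,
$$
\Lambda_cx_m=\epsilon\,m\,Q_\eta(c)\,y_m\ ,\qquad\Theta_0x_m=y_m\ ,\qquad
\Theta_jx_m=\begin{cases}\pm y_{m-j}&\text{if }0<j<m\ ,\\0&\text{if }j\geq m\ .\end{cases}
$$
\end{prop}

\begin{proof}
A generator $x$ coming from a critical point of index $i$ on $\Sigma$ has degree $\mu_-+i$. Put $e(x)=e_-+i$. By~\eqref{excess} we have $-2\leq e(x)\leq3$. The value $3$ is taken only by the $x_m$, and the value $-2$ only by the $y_m$. A solution, or a chain of solutions, from $x$ to $y$ has index
$$
e(x)-e(y)-2A\ ,\qquad\text{where }A=\int u^*\rho\ .
$$
The same formula holds with a puncture, if its limit point is allowed to vary in $M$. Fixing this point imposes five conditions. Thus all our maps count configurations of index $5$; for $\Lambda_c$ the three pieces have indices $3$, $-1$ and $3$. It follows that $A=\frac12(e(x)-e(y)-5)\leq0$.

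Suppose that such configurations from $x$ to $y$ exist for perturbations tending to zero. They converge to solutions of the unperturbed equation, joined by gradient lines in the manifolds $\Sigma$. The gradient lines contribute nothing to $A$ because $\rho$ is basic. For an unperturbed solution $X_H$ is parallel to $R$, so the $\xi$-component of $du$ is complex linear and $u^*\rho\geq0$. Hence $A=0$, $x=x_m$ and $y=y_{m'}$, and each solution in the limit lies over a single Reeb orbit. Integrating $d\eta$ gives $m'=m-j$, where $j=0$ if there is no puncture. So $\Lambda_c$ and $\Theta_0$ are computed in the local complex, and their values are given by~\eqref{local}.

Now let $0<j<m$. We show that there is exactly one unperturbed $j$-punctured solution over $\gamma$ from period $m$ to period $m-j$, and that it is regular; compare~\cite[Section~6]{DL}. By the Morse--Bott correspondence this gives $\Theta_jx_m=\pm y_{m-j}$.

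Identify $(0,\infty)\times\gamma$ with $\C/i\Z$, so that the real part is $\log r$, and write $\bar\partial=\partial_s+i\partial_t$. The equation becomes $\bar\partial w+g(\re w)=0$, where $g(a)=h'(e^a)$ is bounded and non-decreasing. Choose a map $b$ from the punctured cylinder to $\C/i\Z$ which equals $\frac{j}{2\pi}\log(z-z_0)$ near $z_0$, equals $imt$ for $s\gg0$, and equals $i(m-j)t$ for $s\ll0$. Then $w=b+f$, where $f\colon\R\times S^1\to\C$ is smooth and satisfies
\begin{equation}\label{fibre}
\bar\partial f+G(z,\re f)=0\ ,\qquad G(z,a)=g(a+\re b)+\bar\partial b\ .
\end{equation}
Here $G$ is bounded, and $\partial_aG$ is real and non-negative. We claim that~\eqref{fibre} has a unique finite energy solution up to imaginary constants, and that it is regular.

A difference of two solutions, or an element of the kernel of the linearisation, satisfies $\bar\partial\zeta+\beta\re\zeta=0$ for a bounded function $\beta\geq0$. It converges exponentially to imaginary constants at both ends. The average of $\operatorname{Im}\zeta$ over circles is constant, and after subtracting it we can write $\zeta=\varphi_s-i\varphi_t$ with $\varphi$ real. Then
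$$
\varphi_{ss}+\varphi_{tt}+\beta\varphi_s=0\ ,
$$
and $\varphi$ tends to a constant at each end. For $\varepsilon>0$ the functions $\pm\varphi+\varepsilon s$ are subsolutions. By the maximum principle, the extrema of $\varphi$ on $\{s\leq s_1\}$ are attained at $s=s_1$. Letting $s_1\to\infty$ shows that $\varphi$ is constant. This proves uniqueness. It also proves regularity, since the index is $1$.

For existence, deform $G$ linearly to $g(a)-m(s)$, where $m(s)$ increases from $m-j$ to $m$ on a compact interval. The resulting equation has a $t$-independent solution. Uniqueness and regularity hold throughout the deformation, so it suffices to prove compactness. Since $G$ is bounded, so is the difference between $f$ and its average over circles. The average of $\re f$ has bounded derivative and a fixed limit at $s=-\infty$. For large $|s|$ it decreases when it is large, and increases when it is very negative. So $\re f$ is bounded, and Floer compactness applies. There is no breaking, because the equation at each end has only one circle of orbits in the relevant homotopy class. This proves the claim.

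The base point condition fixes the imaginary constant. Normal to $(0,\infty)\times\gamma$, trivialise $\xi$ by the Reeb flow. The linearised equation there is $\partial_s\zeta+J_0(u)\partial_t\zeta=0$. Its solutions with limits at the three ends have zero symplectic area, so they are constant. Thus the full kernel has dimension $5$, equal to the index, and evaluation at the puncture maps it isomorphically to the tangent space of $M$. So the solution is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
Let $\tau$ be slightly larger than $1$, and let $X'$ be the leaf space of $\eta'$. By~\eqref{split}, the local class $[X']$ at period $1$ lifts to $\EH^\tau(\eta')$. Applying $\mathsf t$ and rescaling gives a class $v\in\SH^\tau(\eta')$ with local image $[M]$. We also note the following fact.

\smallskip
\noindent$(*)$ If $w\in\SH^\tau(\eta')$ has local image $a[\pt]$ and vanishes in $\SH$, then $a=0$.
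\smallskip

\noindent Indeed, $\mathsf pw$ vanishes in $\EH$, so it vanishes in $\EH^\tau(\eta')$ by~\eqref{split}, and its local image is $a[\pt]$.

Continue $v$ to an $\eta$-admissible Hamiltonian $H$ of large slope, perturbed as in Proposition~\ref{chain}. Represent the image by a cycle $z\in CF(H)$. By~\eqref{local} and $(*)$, the class $\Theta_0v$ is non-zero in $\SH$. So some $x_m$ occurs in $z$, and we let $m$ be the largest such index.

By Proposition~\ref{chain}, the chains $\Theta_1z,\ldots,\Theta_{m-1}z$ are a triangular basis for the span of $y_1,\ldots,y_{m-1}$. For every $c$ this span contains $(\Lambda_c-\epsilon mQ_\eta(c)\Theta_0)z$. Hence there are rational numbers $a_j$ such that
$$
w=\Big(\Lambda_c-\epsilon\,m\,Q_\eta(c)\,\Theta_0-\sum_{j=1}^{m-1}a_j\Theta_j\Big)v
$$
vanishes in $\SH$. By~\eqref{local} and~\eqref{zero}, the local image of $w$ is $\epsilon\big(Q_{\eta'}(c)-mQ_\eta(c)\big)[\pt]$. The theorem now follows from $(*)$.
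\end{proof}

The same groups bound the orders of the isotropy groups.

\begin{prop}\label{bounded}
Suppose that $c_1(\xi)=0$. Then the orders of the isotropy groups of all negative Sasaki structures with contact structure $\xi$ are bounded.
\end{prop}

\begin{proof}
Fix $\eta$, and let $\eta'$ be another such structure. As $c_1(\xi)=0$, the basic class of $\rho$ is $\kappa[d\eta]$ for some $\kappa>0$. Define $\kappa'>0$ similarly. All groups are now $\Z$-graded. By~\eqref{excess}, the local equivariant groups of $\eta$ at period $T$ lie in degrees between $-2\kappa T-2$ and $-2\kappa T+2$.

In the preceding proof we can take $v$ and $z$ homogeneous of degree $3-2\kappa'$, while $x_m$ has degree $3-2\kappa m$. So $\kappa'=m\kappa$, and by symmetry $\kappa'=\kappa$. Computing $\EH$ from $\eta$ shows that its part in degrees at least $-2\kappa-2$ has finite dimension $d$. If $\eta'$ has an isotropy group of order $o$, then each of its periods $1/o,2/o,\ldots,1$ contributes to this part by~\eqref{split}. Hence $o\leq d$.
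\end{proof}

\section{Five-dimensional Sasaki manifolds}

We now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $q=n-2p$, and apply Lemma~\ref{seifert} to the orbifolds of Theorem~\ref{orbifolds} with $L=K$. The resulting negative Sasaki manifolds have the required Hodge numbers. They are simply connected with $H_2\cong\Z^n$ and $c_1(\xi)=0$, so they are spin and diffeomorphic to $M_n$ by~\cite{Sm}. Since $M_n$ has an orientation-reversing diffeomorphism, we may choose the identifications to preserve orientations. On $M_n$ the first Chern class determines the homotopy class of an almost contact structure, by Geiges~\cite{Ge}.

The orders of the isotropy groups of these structures are unbounded. So by Proposition~\ref{bounded} infinitely many of the contact structures are pairwise inequivalent. The last statement follows from~\eqref{betti}.
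\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonspin}]
If a Sasaki structure on $N_n$ had $h^{1,1}=1$, then its basic first Chern class would be a multiple of $[d\eta]$. This would force $c_1(\xi)=0$, whereas $N_n$ is not spin. So $h^{1,1}\geq2$, and~\eqref{betti} gives $2p\leq n$.

Conversely, put $q=n+1-2p\geq1$ and take $X$ and $B$ as in Theorem~\ref{orbifolds}. Let $L=aK+B$, where $a$ is large, odd, and congruent to $1$ modulo the orders of all isotropy groups. Then $L$ is ample and faithful. Modulo $2$ we have $L\neq0$ and $K\notin\{0,L\}$. The first condition shows that the circle bundle of $L$ has a fundamental group of odd order. The second shows, by the Gysin sequence, that it is not spin. So its universal cover is not spin either. By Lemma~\ref{seifert} and~\cite{Ba}, this cover is $N_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
After pulling back one structure, and conjugating it if necessary, we may assume that the two cooriented contact structures coincide. We may also assume that both Sasaki structures are quasi-regular. If one of them is negative, then by Theorem~\ref{form} the two forms~\eqref{Q} have the same signature. So the Hodge numbers agree.

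Suppose now that $c_1(\xi)=0$ and that neither structure is negative. Then each is positive or null. A positive structure has $h^{2,0}=0$, and a null one has trivial $K$ and $h^{2,0}=1$. It remains to show that both types cannot occur for the same $\xi$. In either case $(M,\xi)$ is the link of the affine cone over the leaf space, which is a normal isolated singularity. In the positive case this singularity is log terminal with trivial canonical class, so its minimal discrepancy is non-negative. In the null case it is not log terminal, so its minimal discrepancy is negative; see~\cite[Section~2.1]{LZ}. McLean~\cite[Theorem~1.1]{Mc} proved that, for normal isolated singularities whose links have $b_1=0$ and torsion first Chern class, the contact structure determines whether the minimal discrepancy is negative. This completes the proof.
\end{proof}

\end{document}
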